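\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[equation]{Question}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\MM{\widehat{\mathbb{M}}_n}
\def\gen{\mathfrak{g}}
\def\Qc{\mathcal{Q}}
\def\eps{\varepsilon}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\id{\operatorname{id}}
\def\ab{\operatorname{ab}}
\def\pf{\noindent{\sl Proof: }}

\title{Higher holonomy and thin homotopy of membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction.}

This paper has two aims: to show that the universal higher holonomy of membranes in $\RR^n$ is not faithful in the smooth category, and to show that it is faithful in the $C^1$ category.

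\vskip .3cm
\noindent{\bf (0.1)} In \cite{Kap}, M. Kapranov extended Chen's generating series of iterated integrals from paths to $p$-dimensional membranes, or $p$-branes. The result is a functor $\MM$ with values in a crossed complex of prounipotent groups. It is invariant under translations and under thin homotopies, which are homotopies sweeping out no $(p+1)$-dimensional volume. Kapranov asked whether $\MM$ determines a brane up to these two operations (\cite{Kap}, Question 2.5.6 for $p=2$, and \S 3.4 for all $p$). For a sphere of dimension $p\geq 2$, the question is to what extent its thin homotopy class is determined by its current of integration.

\vskip .3cm
\noindent{\bf (0.2)} For smooth thin homotopies, which is the setting of \cite{Kap}, the answer is negative. Whenever $2\leq p<n$, the smooth $p$-spheres with trivial holonomy contain, modulo thin homotopy, a free abelian group of the rank of the continuum (Theorem \ref{thm:smooth}). The reason is that a smooth thin homotopy can cancel two sheets only where their {\em germs} agree, while a current sees only their tangent planes. The obstruction persists for homotopies of class $C^2$, and even $C^{1,1}$.

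\vskip .3cm
\noindent{\bf (0.3)} Our main result identifies what the holonomy does determine. {\em For all $p$ and $n$, two $p$-branes of class $C^1$ in $\RR^n$ have the same holonomy if and only if they differ by a translation and a thin homotopy of class $C^1$} (Theorem \ref{thm:main}). There is no assumption on the singularities or self-intersections of the branes. In particular, this describes the fibers of $\MM$ on smooth branes.

The essential case is that of a sphere with zero current. We contract such a sphere by a $C^1$ homotopy of rank $\leq p$, whose derivative is bounded linearly in terms of that of the sphere (Theorem \ref{thm:null}). No attempt is made to match the sheets in pairs. Instead we split the sphere into finitely many much smaller ones, again with zero currents, and repeat the process indefinitely.

\vskip .3cm
\noindent{\bf (0.4)} For paths, faithfulness is due to K.-T. Chen \cite{Chen} in the piecewise regular case, and to B. Hambly and T. Lyons \cite{HL} in the case of bounded variation. The version with thin $C^1$ homotopies, which we use, is due to T. Tlas \cite{Tlas}. The closest earlier work is that of F. Bischoff and D. Lee \cite{BL}. They consider surfaces and thin homotopies of class $C^1$, prove faithfulness for piecewise linear surfaces, and leave the general case open. The reduction of the holonomy to currents is indicated in \cite{Kap} and proved for $p=2$ in \cite{BL}. The use of the Hurewicz theorem in a polyhedron to produce thin homotopies also appears in \cite{BL}. A similar idea underlies a theorem of B. White \cite{White}, which gives, for a sphere with zero current, Lipschitz contractions of arbitrarily small volume; see \cite{VW} for recent volume estimates for fillings of spheres. Here the volume has to be exactly zero.

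Several of our tools are borrowed. The final iteration follows the scheme of R. Kaufman's counterexample to the $C^1$ Sard theorem \cite{Kau}, as developed by S. Wenger and R. Young \cite{WY} and by P. Goldstein, P. Haj\l asz and P. Pankka \cite{GHP}. A single step of it uses the averaged projection of Federer and Fleming \cite{FF} and a decomposition of a measure in the style of concentration-compactness. Lemma \ref{lem:rearr} is a version, for cubes of unequal sizes, of routing arguments going back to \cite{Benes, KB, Shn}. Lemma \ref{lem:skel} is close to a special case of the linear null-homotopy theorem of \cite{CDMW}; we give a direct proof.

\vskip .3cm
\noindent{\bf (0.5)} Chapter 1 expresses the holonomy through currents and states the results. Chapter 2 contains the smooth counterexample. Chapter 3 develops operations on spheres with control of derivatives, and Chapter 4 applies them to prove the main theorem.

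\section{Holonomy and currents.}

\subsection{Reminder on branes and thin homotopies.}

We use the definitions of \cite{Kap}, \S 2.3, with the class of smoothness as a parameter. Let $I=[0,1]$. The {\em rank} of a map means the maximal rank of its differential.

A {\em $p$-brane} of class $C^r$ is a $C^r$ map $\Sigma: I^p\to\RR^n$ which, near each of the faces $a_i=0$ and $a_i=1$, is a function of $a_1,\dots,a_{i-1}$ alone. For $q<p$ its restrictions to $a_{q+1}=0$ and $a_{q+1}=1$ define $q$-branes $s_q\Sigma$ and $t_q\Sigma$. We put $s_p\Sigma=t_p\Sigma=\Sigma$. A {\em thin homotopy} of class $C^r$ is a family of branes $\Sigma_t$, $t\in I$, of class $C^r$ in $(a,t)$ and stationary near $t=0,1$, such that for each $0\leq q\leq p$ the maps $(a,t)\mapsto s_q\Sigma_t(a)$ and $(a,t)\mapsto t_q\Sigma_t(a)$ have rank $\leq q$. When we write a homotopy by a formula, we tacitly reparametrize $t$ to make it stationary near the ends.

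The {\em current} of $\Sigma$ is the functional $I_\Sigma(\omega)=\int_{I^p}\Sigma^*\omega$ on smooth $p$-forms. By the Weierstrass theorem it is determined by its values on polynomial forms. The Chen series of a path $\gamma$ is denoted $E_\gamma$. The following is known.

\begin{thm}[\cite{Tlas}]\label{thm:paths}
Two $1$-branes $\gamma,\gamma'$ of class $C^1$ with the same initial point are joined by a thin $C^1$ homotopy if and only if $E_\gamma=E_{\gamma'}$.
\end{thm}

In \cite{Tlas} the condition is that the paths have the same endpoints and the same holonomy for all smooth connections with a given semisimple structure group. This follows from $E_\gamma=E_{\gamma'}$, because iterated integrals of polynomial $1$-forms are linear combinations of the coefficients of $E_\gamma$. Conversely, each truncation of $E_\gamma$ is a holonomy in some $SL_N$. Constancy of the homotopy near the sides of the square is achieved by reparametrization. See also \cite{BL}, Theorem 2.12.

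\subsection{The holonomy in terms of currents.}

Let $V=\RR^n$, with basis $Z_i$ and coordinates $y_i$. Let $\gen^\bullet$ be the semiabelian dg-Lie algebra of \cite{Kap}, \S 1.5. It has generators $Z_S$ of degree $1-|S|$, for nonempty $S\subset\{1,\dots,n\}$. Put $A^q=\sum_{|S|=q}Z_S\,dy_S$. By definition (\cite{Kap}, \S\S 3.3--3.4),
\[
\MM(\Sigma)=\bigl(M(s_p\Sigma),M(s_{p-1}\Sigma),\dots,M(s_1\Sigma)\bigr).
\]
Here $M(\gamma)=E_\gamma$ for a path. For a $q$-brane $\sigma$ with $q\geq 2$, one transports $\sigma^*A^q$ to the initial point along the $a_1$-lines, using the connection $A^1$, and integrates in $a_1$. Then $M(\sigma)$ is the exponential of the integral over the remaining variables, the exponential being ordered if $q=2$. For $q=2$ the boundary $\partial M(\sigma)$ is the ratio of $E_{t_1\sigma}$ and $E_{s_1\sigma}$. These expressions are continuous in the $C^1$ topology, so the definition and the last identity extend to $C^1$ branes.

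We need the structure theorem of \cite{Kap}, \S 1.5. For $q\geq 2$ there is a linear map
\[
\ab:\gen^{1-q}\to S^\bullet(V)\otimes\Lambda^q(V),\qquad
[Z_{i_1},[\dots,[Z_{i_k},Z_S]\dots]]\mapsto Z_{i_1}\cdots Z_{i_k}\otimes Z_S,
\]
which takes $\operatorname{ad}Z_i$ to multiplication by $Z_i$. It is bijective for $q\geq3$, and for $q=2$ the pair $(d,\ab)$ is injective. All the maps preserve the total number of indices, so the same holds for the completions.

\begin{prop}\label{prop:currents}
Let $\Sigma,\Sigma'$ be $p$-branes of class $C^1$ with $s_0\Sigma=s_0\Sigma'$. Then $\MM(\Sigma)=\MM(\Sigma')$ if and only if
\[
E_{s_1\Sigma}=E_{s_1\Sigma'},\quad E_{t_1\Sigma}=E_{t_1\Sigma'},\qquad
I_{s_q\Sigma}=I_{s_q\Sigma'},\quad I_{t_q\Sigma}=I_{t_q\Sigma'}\quad(2\leq q\leq p).
\]
These equalities hold if $\Sigma$ and $\Sigma'$ are joined by a thin $C^1$ homotopy.
\end{prop}

\pf We may assume that the initial point is $0$. After applying $\ab$, transport from $y$ to $0$ along any path becomes multiplication by $\exp(-\sum y_iZ_i)$. For $q=2$, the map $\ab$ also kills the brackets $[x,x']_{-1}=[dx,x']$, since $dx\in[\gen^0,\gen^0]$. So for every $q$-brane $\sigma$ starting at $0$, $q\geq 2$, we have
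\[
\ab\log M(\sigma)=\pm\sum_{|S|=q}\Bigl(\int_\sigma e^{-\sum y_iZ_i}\,dy_S\Bigr)\otimes Z_S,
\]
with a sign depending only on $q$. The right hand side carries the same information as $I_\sigma$. Thus for $q\geq 3$ knowing $M(\sigma)$ is equivalent to knowing $I_\sigma$, and for $q=2$ it is equivalent to knowing $I_\sigma$ and $\partial M(\sigma)$. The remaining currents are found from the Stokes formula $\partial I_{s_{q+1}\Sigma}=\pm(I_{t_q\Sigma}-I_{s_q\Sigma})$. This proves the equivalence.

A thin homotopy induces homotopies of $s_q\Sigma$ and $t_q\Sigma$ which have rank $\leq q$, and rank $\leq q-1$ on the lateral faces. So the last statement follows from the Stokes formula, which is valid for $C^1$ maps, and from Theorem \ref{thm:paths}. \qed

\subsection{The results.}

\begin{thm}\label{thm:main}
Let $p,n\geq 1$. Two $p$-branes of class $C^1$ in $\RR^n$ have the same holonomy $\MM$ if and only if a translate of one is joined to the other by a thin homotopy of class $C^1$.
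\end{thm}

By a {\em sphere} we mean a $C^1$ map $f:I^p\to\RR^n$ which is constant near $\partial I^p$. The constant is its {\em base point} $b(f)$. We put $\|f\|=\sup|df|$, and we call $f$ {\em null} if $I_f=0$. Theorem \ref{thm:main} will be deduced from the following fact.

\begin{thm}\label{thm:null}
Let $p\geq 2$. Every null sphere $f$ is joined to the constant sphere by a $C^1$ homotopy $H:I^p\times I\to\RR^n$, constant near $\partial I^p\times I$, such that at every point
\[
\operatorname{rank}dH\leq p,\qquad |dH|\leq C(n,p)\,\|f\|.
\]
\end{thm}

As in \cite{Kap}, let $\pi_p^{\rm geom}(\RR^n,0)$ be the group of smooth spheres based at $0$ modulo smooth thin homotopy.

\begin{thm}\label{thm:smooth}
Let $2\leq p<n$. There are smooth spheres $\Theta_c$, $c>0$, based at $0$ and with trivial holonomy, such that no nontrivial integer combination of them is contracted by a thin homotopy of class $C^{1,1}$. In particular, the kernel of $\MM$ on $\pi_p^{\rm geom}(\RR^n,0)$ contains a free abelian group of the rank of the continuum, and Theorem \ref{thm:main} fails if $C^1$ is replaced by $C^r$, $2\leq r\leq\infty$.
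\end{thm}

For $p\geq n$ the linear contraction of any sphere is thin, so the condition $p<n$ is necessary here. For the same reason Theorem \ref{thm:null} needs proof only when $p<n$.

\section{The smooth case.}

\subsection{The spheres $\Theta_c$.}

Let $J=[1/4,3/4]^p$. Here and later, $\chi:I^p\to I$ is a fixed smooth function equal to $1$ near $J$ and to $0$ near $\partial I^p$. For a smooth function $w$ supported in the interior of $J$, define the sphere
\[
\Sigma_w(x)=\bigl(\chi(x)x,\ w(x),\ 0,\dots,0\bigr)\in\RR^p\times\RR\times\RR^{n-p-1}.
\]
On $J$ it parametrizes the graph of $w$.

Construct a Cantor set $Y_0\subset[1/3,2/3]$ of positive measure by removing middle intervals in successive stages. Take smooth functions $u_0,v_0\geq0$ on $\RR$ which are positive exactly on the intervals removed at the odd and at the even stages respectively. Let $\beta\geq0$ be smooth, supported in $(1/4,3/4)^{p-1}$ and positive on $[1/3,2/3]^{p-1}$. Put
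\[
u=u_0(x_1)\beta(x_2,\dots,x_p),\quad v=v_0(x_1)\beta(x_2,\dots,x_p),\quad Y=Y_0\times[1/3,2/3]^{p-1}.
\]
Then $uv=0$, and at each point of $Y$ the germs of $u$ and $v$ are nonzero, hence linearly independent. Using juxtaposition and reflection of spheres, define
\[
\Theta_c=\Sigma_{cu+v}-\Sigma_{cu}-\Sigma_v .
\]
At each point one of $u,v$ vanishes, and being nonnegative, it vanishes with its differential. So $\Sigma_{cu+v}^*\omega+\Sigma_0^*\omega=\Sigma_{cu}^*\omega+\Sigma_v^*\omega$ for every $p$-form $\omega$. The sphere $\Sigma_0$ lies in $\RR^p$ and is therefore null. Hence $\Theta_c$ is null, and its holonomy is trivial by Proposition \ref{prop:currents}.

\subsection{Proof of Theorem \ref{thm:smooth}.}

Suppose that $H$ is a thin $C^{1,1}$ homotopy from $\sum k_j\Theta_{c_j}$ to the constant sphere, the $c_j$ being distinct. Let $h:I^p\times I\to\RR^p$ consist of the first $p$ components of $H$. On all faces other than $t=0$ the map $h$ has rank $<p$, so their images have measure zero. The critical values of $h$ have measure zero too. For $C^2$ maps this is Sard's theorem, and for $C^{1,1}$ maps $\RR^{p+1}\to\RR^p$ it is proved in \cite{Bates}. So there is a regular value $z\in Y$ such that $h^{-1}(z)$ is a compact oriented $1$-manifold meeting the boundary of the cube only in the interior of the face $t=0$.

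Near a point of $h^{-1}(z)$ the map $h$ is a submersion, and $H$ has rank $\leq p$. So $\ker dH=\ker dh$ there, and the $(p+1)$st component of $H$ has the form $\varphi\circ h$ for a unique germ $\varphi$ of a function at $z$. This germ is locally constant along $h^{-1}(z)$. The two ends of an arc of $h^{-1}(z)$ thus have the same germ and opposite signs. Consequently, the signed number of endpoints carrying any given germ is zero.

A summand $\Sigma_w$ contributes one positive endpoint with germ $w$, and its other endpoints have germ $0$. By the linear independence of the germs of $u$ and $v$, the signed number of endpoints with germ $c_ju+v$ is $k_j$. So all $k_j$ vanish. \qed

\section{Cutting and rearranging spheres.}

Until the end of \S\ref{subsec:iteration} we assume $2\leq p<n$. Unless stated otherwise, $C$ denotes constants depending only on $n$ and $p$. For a cube $q$ we write $|q|$ for its side and $\iota_q$ for the homothety of the unit cube onto $q$. A {\em tiling} is a decomposition of $I^p$ into finitely many dyadic cubes with disjoint interiors. We fix a smooth nondecreasing function $R$ with $R(t+1)=R(t)+1$ and $R=0$ on $[-1/4,1/4]$, and apply it to vectors coordinatewise.

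\subsection{Bouquets and their rearrangement.}\label{subsec:bouquets}

For spheres $f,g$ we write $f\sim_A g$, and speak of an equivalence {\em of cost $A$}, if they are joined by a $C^1$ homotopy $H$ of rank $\leq p$ with $|dH|\leq A$, which is stationary near $t=0,1$ and depends on $t$ alone near $\partial I^p\times I$. The base point is allowed to move. If it does not, we call the equivalence {\em based}. If $f$ is null, then so is any equivalent sphere, and so is $\Phi\circ f$ for any smooth $\Phi:\RR^n\to\RR^n$.

\paragraph{A. Bouquets.} Let $g_i$ be finitely many spheres based at $y$, and $q_i\subset I^p$ dyadic cubes with disjoint interiors. The sphere equal to $g_i\circ\iota_{q_i}^{-1}$ on $q_i$ and to $y$ elsewhere is called a {\em bouquet} of the $g_i$. Its norm is $\max\|g_i\|/|q_i|$. Constant spheres may be added to the list or omitted from it.

In any dimension, finitely many dyadic cubes of total volume $\leq1$ can be {\em packed} into the unit cube. One lists them by decreasing size and places them consecutively in the lexicographic order of dyadic addresses. This works because the volume already used is always a multiple of the volume of the next cube. Taking for $|q_i|$ the largest power of $2$ not exceeding $\|g_i\|/(\sum\|g_j\|^p)^{1/p}$, we find a bouquet $g$ with
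\begin{equation}\label{eq:pack}
\|g\|\leq 2\Bigl(\sum\|g_i\|^p\Bigr)^{1/p}.
\end{equation}

\begin{lem}\label{lem:rearr}
Two bouquets of the same spheres, both of norm $\leq A$, are joined by a based equivalence of cost $CA$. The constant does not depend on the number of spheres.
\end{lem}

\pf Each sphere occupies a cube in either bouquet. Shrinking the larger of the two to a dyadic subcube, for all spheres at once and at cost $CA$, we make their sides equal. Adding constant spheres, we obtain two tilings and a bijection between their tiles which preserves sides.

A {\em coarse move} is the following operation. Take a decomposition of $I^p$ into dyadic cubes of side $\geq 1/64$, each a union of tiles, and translate these cubes so that they form another such decomposition. As $p\geq2$, this can be realized by shrinking the cubes, moving them without collisions, and expanding them. The corresponding homotopy locally factors through $I^p$, so it has rank $\leq p$. There are finitely many coarse moves, so each has cost $\leq C_0A$ with $C_0=C_0(p)$.

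We show, by induction on the dyadic level of the smallest tile, that there is a based equivalence with
\[
|d_xH|\leq C_0A,\qquad |\partial_tH|\leq 8C_0A.
\]
If all sides are $\geq1/64$, one coarse move suffices. In general, call the tiles of side $<1/64$ {\em small}, and call the dyadic cubes of sides $1/64$ and $1/4$ {\em blocks} and {\em quarters}. In either tiling the small tiles fill a union of blocks. Each small tile has a source quarter and a destination quarter. Listing by decreasing size the small tiles with given source and destination, we divide them into groups of the volume of one block and a remainder of smaller volume. The remainders with a given source have the volume of an integer number of blocks, and this number is less than $4^p$. We perform five steps.
\begin{enumerate}
\item[(1)] Rearrange the small tiles inside each quarter so that each group fills a block. The remainders fill other blocks, which we call mixed. In all there are fewer than $16^p$ mixed blocks, and $16^p$ is the number of blocks in a quarter.
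\item[(2)] Bring all mixed blocks into one quarter by a coarse move. For this, use the packing above with the mixed blocks listed last.
\item[(3)] Rearrange the remainders inside this quarter so that all tiles in a block have the same destination. This is possible, since the remainders with a given destination also have the volume of an integer number of blocks.
\item[(4)] By a coarse move, send the tiles which are not small to their final positions, and each block of small tiles to its destination quarter.
\item[(5)] Rearrange the small tiles inside each quarter into their final positions.
\end{enumerate}
For steps (1), (3), (5) we use the inductive hypothesis in all the quarters concerned simultaneously. Rescaling a quarter to $I^p$ replaces $A$ by $A/4$. So in the original coordinates each of these steps has $|d_xH|\leq C_0A$ and $|\partial_tH|\leq 2C_0A$. We give each of the five steps a time interval proportional to its bound for $|\partial_tH|$. These bounds then add up to $(3\cdot2+2)C_0A=8C_0A$. \qed

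\paragraph{B. Sums.} To add spheres with different base points we tie them to the origin. Put
\begin{equation}\label{eq:tie}
f^\circ=\chi\cdot b(f)+\bigl(f\circ\iota_J^{-1}-b(f)\bigr),
\end{equation}
where the second term is extended by zero outside $J$. The spheres $f^\circ+t(1-\chi)b(f)$ join $f^\circ$ to a shrunken copy of $f$, so $f$ and $f^\circ$ are equivalent at cost $C(\|f\|+|b(f)|)$. If $f_t$ is an equivalence, then $f_t^\circ$ is a based one, because outside $J$ it has rank $\leq 2\leq p$. In particular, an equivalence between spheres based at $0$ can be made based, its cost being multiplied by $C$.

Define $f_1+\dots+f_M$ as the bouquet of the $f_i^\circ$ on $M$ equal cubes chosen once for each $M$, and $-f$ as the reflection of $f$ in the first variable. If all $f_i$ are based at $y$, the family $f_i^\circ+t(1-\chi)y$ shows that their sum is equivalent to their bouquet. Sums respect equivalence. By Lemma \ref{lem:rearr} and the usual folding homotopy for $f+(-f)$, equivalence classes form an abelian group. The same homotopies give a quantitative statement, which we use without further comment: {\em a computation in this group with at most $M$ spheres of $C^1$ norm $\leq A$ and at most $M$ equivalences of cost $\leq A$ is realized at cost $C(M)A$.}

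\subsection{Cutting along a tiling.}

A {\em scale} is a $1$-Lipschitz function $\rho:I^p\to(0,1]$. Let $\Qc(\rho)$ be the tiling by the maximal dyadic cubes $q$ with $|q|\leq\min_q\rho$. Looking at the parent of $q$, we see that
\[
|q|\leq\rho\leq C_*|q|\quad\text{on }q,\qquad C_*=2+2\sqrt p .
\]

\begin{lem}\label{lem:cut}
Let $\rho$ be a scale, $y\in\RR^n$, and $f$ a sphere such that
\begin{equation}\label{eq:adapted}
\|f\|\leq A,\qquad |f-y|\leq A\rho .
\end{equation}
Then $f$ is equivalent, at cost $CA$, to a bouquet of spheres $f_q$ based at $y$ and placed on the tiles $q\in\Qc(\rho)$. The sphere $f_q$ depends only on $\rho$, $y$ and $f|_q$, and
\[
\|f_q\|\leq C\bigl(|q|\sup\nolimits_q|df|+\sup\nolimits_q|f-y|\bigr).
\]
If $\rho$ is a constant power of $2$, then $f_q$ depends only on $y$ and $f\circ\iota_q$.
\end{lem}

\pf Choose a smooth $\tilde\rho$ with $\rho/2\leq\tilde\rho\leq\rho$ and $|d\tilde\rho|\leq1$, taking $\tilde\rho=\rho$ if $\rho$ is constant. Fix a smooth $\psi\geq0$ supported in $(1,4)$ with $\sum_{k\in\ZZ}\psi(2^kt)=1$ for $t>0$. Put
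\[
\kappa(x)=\sum_k\psi\bigl(2^k\tilde\rho(x)/C_*\bigr)\,2^{-k}R(2^kx).
\]
On a tile $q$, only the terms with $|q|/(8C_*)\leq 2^{-k}\leq|q|$ occur. Therefore $\kappa(q)\subset q$, and a point of $q$ within distance $c|q|$ of a face is sent into that face, where $c=1/(32C_*)$. So $\kappa$ has rank $\leq p-1$ on the collar of width $c|q|$ in $q$. Since $|2^{-k}R(2^kx)-x|\leq C2^{-k}$, we have $|d\kappa|\leq C$.

Fix a smooth function on $I^p$ which vanishes near the boundary and equals $1$ at distance $\geq c/2$ from it. Transfer it to each tile by $\iota_q$, and call the resulting function $\theta$. Perform in turn the homotopies
\[
f\bigl((1-t)x+t\kappa(x)\bigr),\qquad y+\bigl(1-t+t\theta(x)\bigr)\bigl(f(\kappa(x))-y\bigr).
\]
The first factors through $f$. The second has rank $\leq(p-1)+1$ over the collars, and is stationary near all other points. Both have cost $CA$ by \eqref{eq:adapted}. The final map is the bouquet of the spheres $f_q=\bigl(y+\theta\,(f\circ\kappa-y)\bigr)\circ\iota_q$, which have the stated properties. \qed

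\begin{cor}\label{cor:cut}
(a) Let $f_1,f_2,g_1,g_2$ satisfy \eqref{eq:adapted} with the same $\rho,y,A$. Suppose that on each tile the pair $(f_1,f_2)$ coincides with $(g_1,g_2)$ or with $(g_2,g_1)$. Then $f_1+f_2$ is equivalent to $g_1+g_2$ at cost $C(A+|y|)$.

(b) If $f$ satisfies \eqref{eq:adapted}, then $f\sim_{CA}h$ for a sphere $h$ with
\[
\|h\|^p\leq C\sum\bigl(|q|\sup\nolimits_q|df|+\sup\nolimits_q|f-y|\bigr)^p,
\]
the sum being over the tiles on which $f$ is not constant.

(c) If $\|f\|\leq A$ and $\vol\{f\neq y\}\leq\eps$, where $0<\eps<1$, then $f\sim_{CA}h$ for a sphere $h$ with $\|h\|\leq CA\eps^{1/p}$.
\end{cor}

\pf (a) After cutting, the two sides are equivalent to bouquets of the same spheres, and Lemma \ref{lem:rearr} applies.

(b) If $f$ is constant on $q$, then $f_q$ takes values in a line and we contract it linearly. We repack the other $f_q$ using \eqref{eq:pack} and Lemma \ref{lem:rearr}.

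(c) Let $F=f^{-1}(y)$, and apply (b) with $\rho=\max(\dist(\cdot,F),r)/\sqrt p$ for a small $r>0$. The tiles disjoint from $F$ contribute at most $CA^p\eps$ to the sum. A tile meeting $F$ has side $\leq r$ and contributes at most $C|q|^p\sup_q|df|^p$. As $df$ is continuous, the upper limit as $r\to0$ of the total contribution of such tiles is at most $C\int_F|df|^p$. This is zero, because $df$ vanishes almost everywhere on a level set. \qed

\subsection{Spheres near a skeleton.}

In this subsection constants may also depend on an integer $m\geq1$. Let $K$ be the $p$-skeleton of the subdivision of $[-m,m]^n$ into unit cubes, and $\Omega$ its open $1/4$-neighborhood in the maximum norm. On $\Omega$ the map $R$ takes values in $K$ and has rank $\leq p$, and the segment from $z$ to $R(z)$ lies in $\Omega$. Thus $R$ turns any $C^1$ homotopy of spheres in $\Omega$ into an equivalence.

Call a sphere $G$ {\em skeletal} if it is based at $0$ and stays within $1/8$ of $K$ in the maximum norm. Since $K$ is $(p-1)$-connected and $p\geq2$, the Hurewicz theorem identifies $\pi_p(K,0)$ with the group of cellular $p$-cycles. Every element has the form $[RG]$ with $G$ skeletal. The coefficient of $[RG]$ at a $p$-cell $e$ is $I_{RG}(\omega_e)$, where $\omega_e$ is a fixed form supported near the center of $e$ with $\int_e\omega_e=1$.

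\begin{lem}\label{lem:skel}
Let $G$ be skeletal, with $[RG]=0$ and $\|G\|\leq L$, where $L\geq1$. Then $RG\sim_{CL}0$.
\end{lem}

\pf Let $L'$ be the least power of $2$ exceeding $16\sqrt p\,L$. Fix a smooth $\phi\geq0$ supported in $(-1,1)^p$ whose integer translates sum to $1$. Extend $G$ by zero, and for $z\in\ZZ^p$ let $v_z$ be a point of $\frac1{16}\ZZ^n$ nearest to $G(z/L')$. Then $G_1(x)=\sum_z\phi(L'x-z)v_z$ is a sphere of norm $\leq CL$ at distance $<1/8$ from $G$. The linear homotopy stays in $\Omega$, so $RG\sim_{CL}RG_1$.

Cut $RG_1$ with $\rho=1/L'$ and $y=0$. The resulting $(L')^p$ spheres belong to a finite list $\theta_1,\dots,\theta_d$ independent of $G$ and $L$, since $G_1$ on a tile is determined by the $v_z$ at its vertices. Let $k\in\ZZ_{\geq0}^d$ be the vector of multiplicities. Let $\Lambda\subset\ZZ^d$ be the subgroup of those $k'$ for which $\sum k'_j\theta_j$ is equivalent to $0$ at some finite cost. The sphere $G_1$ is contractible in the open set $\Omega$, hence smoothly contractible there, so $k\in\Lambda$.

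By Dickson's lemma, $\Lambda\cap\ZZ^d_{\geq0}$ has finitely many minimal nonzero elements for the coordinatewise order. As $\Lambda$ is a group, $k$ is a sum of such elements, at most $(L')^p$ in number. For each minimal element fix, once and for all, a bouquet and a based equivalence of it to $0$. Place the bouquets for the summands of $k$ on distinct cubes of side $1/L'$. This is a rearrangement of our bouquet, of norm $\leq CL$, and Lemma \ref{lem:rearr} reaches it at cost $CL$. Now perform the fixed contractions simultaneously. \qed

\begin{lem}\label{lem:almost}
Let $L\geq1$ be a power of $2$. Let $G$ be a sphere in $[-m,m]^n$ based at $0$, with $\|G\|\leq L$, which maps all but $N$ of the dyadic cubes of side $1/L$ into $K$. If $RG$ is null, then $RG\sim_{CL}h$ for a sphere $h$ with $\|h\|\leq CN^{1/p}$.
\end{lem}

\pf Call the $N$ exceptional cubes bad. Restrict $G$ to the union of the other cubes and $\partial I^p$, and extend it to a $CL$-Lipschitz map $G_1:I^p\to K$, by induction over the skeleta of the grid. Here we use a standard property of a finite $(p-1)$-connected polyhedron: for $j\leq p$, a $\lambda$-Lipschitz map $\partial I^j\to K$ extends to $I^j$ with Lipschitz constant bounded in terms of $\lambda$ and $K$. (The Arzel\`a--Ascoli theorem and a Lipschitz neighborhood retraction onto $K$ reduce this to finitely many maps.) Shrinking the domain slightly and mollifying, we get a sphere $G_2$ of norm $\leq CL$ within $1/8$ of $G_1$. Take a smooth $\theta:I^p\to I$ which equals $1$ on the bad cubes, is supported in these cubes and their neighbors, and has $|d\theta|\leq CL$. Then $G'=(1-\theta)G+\theta G_2$ is skeletal, has norm $\leq CL$, and differs from $G$ on at most $3^pN$ cubes.

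Cut $RG$ and $RG'$ with $\rho=1/L$ and $y=0$. All the pieces have norm $\leq C$, and all but $3^pN$ of them are the same for the two spheres. By \eqref{eq:pack} and Lemma \ref{lem:rearr},
\[
RG\sim_{CL}a+h_1,\qquad RG'\sim_{CL}a+h_2,\qquad \|a\|\leq CL,\quad\|h_1\|,\|h_2\|\leq CN^{1/p},
\]
with all spheres based at $0$. The coefficients of the cycle $[RG']$ are $I_{RG'}(\omega_e)-I_{RG}(\omega_e)$, so they are at most $CN$ in absolute value. Hence $[RG']$ is a sum of at most $CN$ elements of a fixed finite generating set of $\pi_p(K,0)$. By \eqref{eq:pack}, $[RG']=[RG'']$ for a skeletal $G''$ with $\|G''\|\leq CN^{1/p}\leq CL$. Lemma \ref{lem:skel}, applied to $G'-G''$, gives $RG'\sim_{CL}RG''$. So $h=RG''+h_1-h_2$ is as required. \qed

\section{Faithfulness in the class $C^1$.}

\subsection{The splitting of a null sphere.}

Fix $0<\eps<1/3$ and put $\nu=p+\frac12$. We call a quantity {\em bounded} if it has a bound depending only on $n,p,\eps$, and we write $f\approx g$ for an equivalence of bounded cost. The constants $C$ do not depend on $\eps$. The key step is the following.

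\begin{prop}\label{prop:split}
Let $f$ be a null sphere with $b(f)=0$ and $\|f\|\leq1$. Then $f\approx h_1+\dots+h_M$, where the $h_i$ are null spheres, $M$ and the base points $b(h_i)$ are bounded, and
\[
\sum\|h_i\|^\nu\leq C\eps^{1/(2p)}.
\]
\end{prop}

We first treat spheres which, at a suitable scale, do not concentrate near any point. In \S\ref{subsec:tree} we reduce the proposition to this case.

\subsection{Spheres without concentration.}

\begin{lem}\label{lem:spread}
Let $g$ be a null sphere in a ball $B(y,D)$, with $\|g\|\leq C_1$, where $C_1\geq1$ depends only on $n,p$. Let $\ell\leq\min(1,D)$ be a power of $2$, and suppose that $|y|$ and $D/\ell$ are bounded. Let $E$ be the union of the dyadic cubes of side $\ell$ on which $g$ is not constant. Assume that
\[
\vol\bigl(E\cap g^{-1}B(z,\ell)\bigr)\leq9\eps\quad\text{for all }z\in\RR^n.
\]
Then $g\approx\sum h_i$, a sum of a bounded number of null spheres with bounded base points, and
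\[
\sum\|h_i\|^\nu\leq C\eps^{1/(2p)}(\vol E+\eps).
\]
\end{lem}

\pf We deform $g$ towards the $p$-skeleton of a grid of side $\ell$, one small ball at a time. Let $\eta\in(0,1/4)$ be a number depending only on $n,p,\eps$, to be chosen at the end. The constants $C$ do not depend on it.

\paragraph{A. The projection.} For $z\in\RR^n$ let $d(z)$ be the $(p+1)$st smallest of the numbers $\dist(z_i,\ZZ+\frac12)$, and put $w=\max(d,\eta)$. This function is $1$-Lipschitz, $\ZZ^n$-periodic and at most $1/2$. The set $\{d\leq t\}$ has volume $\leq Ct^{p+1}$ in a unit cube. As $\nu<p+1$,
\begin{equation}\label{eq:weight}
\int_{[0,1]^n}w^{-\nu}\leq C.
\end{equation}
Mollifying $w/4$ at scale $\eta/2$, we get a smooth $\tau$ with $w/8\leq\tau\leq w/2$ and $|d\tau|\leq1$. Fix a smooth $\lambda:\RR\to I$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define a smooth map $P:\RR^n\to\RR^n$ by
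\[
P(z)_i=j+\lambda\Bigl(\frac{z_i-j-1/2}{\tau(z)}\Bigr)\quad\text{for }z_i\in[j,j+1],\ j\in\ZZ.
\]
Then $|dP|\leq C/w$, and $P=0$ on $[-1/4,1/4]^n$. If $d(z)\geq\eta$, then at least $n-p$ coordinates of $P(z)$ are integers.

For $\xi\in b(g)+\ell\,[-1/4,1/4]^n$ put
\[
W(x)=w\Bigl(\frac{g(x)-\xi}{\ell}\Bigr),\qquad \Pi(z)=\xi+\ell\,RP\Bigl(\frac{z-\xi}{\ell}\Bigr).
\]
Averaging over $\xi$ and using \eqref{eq:weight} and Markov's inequality, we choose $\xi$ so that
\begin{equation}\label{eq:average}
\int_EW^{-\nu}\leq C\vol E,\qquad\int_{I^p}W^{-\nu}\leq C.
\end{equation}
We use the scale $\rho=\ell W/C_1$. It satisfies $\eta\ell/C_1\leq\rho\leq\ell$.

\paragraph{B. The local pieces.} Take the partition of unity formed by translates of a fixed bump function, rescaled to the lattice $\ell\ZZ^n$. Let $\chi_1,\dots,\chi_k$ be those of its members whose supports meet $B(y,D)$, and $z_1,\dots,z_k$ the corresponding lattice points. The number $k$ is bounded. Choose smooth $\tilde\chi_a:\RR^n\to I$ equal to $1$ on the $\sqrt p\,\ell$-neighborhood of $\supp\chi_a$, supported in $B(z_a,C\ell)$, and with $|d\tilde\chi_a|\leq C/\ell$. Put
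\[
\Phi_a=\id+(\chi_1+\dots+\chi_a)(\Pi-\id),
\]
\[
g_a^-=\bigl(z_a+\tilde\chi_a\,(\Phi_{a-1}-z_a)\bigr)\circ g,\qquad
g_a^+=\bigl(z_a+\tilde\chi_a\,(\Phi_{a}-z_a)\bigr)\circ g .
\]
The spheres $\Phi_ag$ and $g_a^\pm$ are null. Since $|\Pi-\id|\leq C\ell$, their derivatives are at most $C/W$, and $|g_a^\pm-z_a|\leq C\ell$. So they satisfy \eqref{eq:adapted} with bounded $A$, for either of the centers $y$ and $z_a$.

Let $q\in\Qc(\rho)$. The set $g(q)$ has diameter $\leq\sqrt p\,\ell$. If it misses $\supp\chi_a$, then $\Phi_{a-1}g=\Phi_ag$ and $g_a^+=g_a^-$ on $q$. Otherwise $\Phi_{a-1}g=g_a^-$ and $g_a^+=\Phi_ag$ on $q$. By Corollary \ref{cor:cut}(a), $\Phi_{a-1}g+g_a^+\approx\Phi_ag+g_a^-$. Summing over $a$, we get
\begin{equation}\label{eq:telescope}
g\approx\Pi g+\sum_a(g_a^--g_a^+).
\end{equation}

Apply Corollary \ref{cor:cut}(b) to $g_a^\pm$ with center $z_a$, obtaining $g_a^\pm\approx h_a^\pm$. A tile $q$ contributes at most $C\ell^p\leq C\int_qW^{-p}$ to the sum there, because $|q|$ is comparable to $\ell W$ on $q$. The tiles on which $g_a^\pm$ is not constant lie in $E_a=E\cap g^{-1}B(z_a,C\ell)$, and $\vol E_a\leq C\eps$ by assumption. By H\"older's inequality,
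\[
\|h_a^\pm\|^\nu\leq C\Bigl(\int_{E_a}W^{-p}\Bigr)^{\nu/p}\leq C\eps^{1/(2p)}\int_{E_a}W^{-\nu}.
\]
Each point lies in at most $C$ of the sets $E_a$. So \eqref{eq:average} gives $\sum\|h_a^\pm\|^\nu\leq C\eps^{1/(2p)}\vol E$.

\paragraph{C. The remainder.} We have $\Pi g=\xi+\ell RG$, where $G=P((g-\xi)/\ell)$. The sphere $G$ is based at $0$, and $RG$ is null. Moreover $G$ lies in $[-m,m]^n$ for an integer $m$ depending only on the bound for $D/\ell$, and not on $\eta$. Choose a power of $2$, denoted $L$, with $1\leq L\leq C/(\eta\ell)$, such that $\|G\|\leq L$ and $g/\ell$ varies by at most $\eta$ on a cube of side $1/L$. If $G$ does not map such a cube into $K$, then $W\leq2\eta$ on it. By \eqref{eq:average}, the number $N$ of these dyadic cubes satisfies
\[
N\leq C\eta^\nu L^p\leq C\eta^{1/2}\ell^{-p}.
\]
By Lemma \ref{lem:almost}, $\Pi g$ is equivalent at cost $C(m)\ell L\leq C(m)/\eta$ to a sphere of norm at most $C(m)\ell N^{1/p}\leq C(m)\eta^{1/(2p)}$. We choose $\eta$ so that this is at most $\eps^{1/p}$. Together with \eqref{eq:telescope}, this proves the lemma. \qed

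\subsection{Proof of Proposition \ref{prop:split}.}\label{subsec:tree}

Let $\mu=f_*(\vol)$, a probability measure on $B(0,\sqrt p)$. All balls are closed, and $cB$ is the ball concentric with $B$ of $c$ times the radius.

\paragraph{A. A tree of balls.} Call a ball $O=B(z,t)$, $t>0$, {\em isolated} if
\[
\mu(O)>3\eps,\qquad\mu(1000\,O\setminus O)\leq\eps.
\]
For such $O$, choose a ball $O^-=B(y,r)$ of least radius $r\geq0$ with $\mu(O^-\cap O)\geq\mu(O)-2\eps$. It exists by compactness. We have $r\leq t$ and $|y-z|\leq2t$. Put $O^+=B(y,5t)$. Then
\begin{equation}\label{eq:neck}
3O\subset O^+,\qquad6O^+\subset32\,O,\qquad\mu(6O^+\setminus O^-)\leq3\eps.
\end{equation}

We now define the children of $O$. If $r=0$, there are none. Let $r>0$, and put $k=\lceil\eps^{-2}\rceil$, $\delta=1000^{-k-1}$. Call $\zeta\in O^-$ {\em heavy} if $\mu(B(\zeta,\delta r))>3\eps$. Take a maximal set $Z$ of heavy points with mutual distances $>2\delta r$. It has fewer than $1/\eps$ elements. Consider the radii $t'=1000^i\delta r$, $1\leq i\leq k$. For a given $\zeta\in Z$, the ball $B(\zeta,t')$ fails to be isolated for fewer than $1/\eps$ of them. So we can fix one $t'$ for which all these balls are isolated.

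The distance between two points of $Z$ cannot lie in $(2t',999t']$. Otherwise the $\delta r$-ball around one of them, of mass $>3\eps$, would lie in the shell of mass $\leq\eps$ around the other. Take a maximal subset of $Z$ with mutual distances $>2t'$, hence $>999t'$. The {\em children} $O_j$ of $O$ are the balls of radius $t'$ around its points. As $\delta r\leq t'\leq r/1000$, they have the following properties.
\begin{enumerate}
\item[(1)] The balls $6O_j^+$ lie in $2O^-$ and are at mutual distances $>\delta r$.
\item[(2)] Every heavy point lies in some $3O_j\subset O_j^+$.
\item[(3)] $\sum_j\mu(O_j)\leq\mu(O)+\eps$, and $\mu(O_j)\leq\mu(O)-\eps$ for each $j$.
\end{enumerate}
For the last inequality, note that $\mu(O_j\cap O)<\mu(O)-2\eps$ by the minimality of $r$, while $\mu(O_j\setminus O)\leq\eps$.

Starting from the isolated ball $B(0,\sqrt p)$, we obtain a tree, which is finite by (3). The subtree with root $O$ has at most $\mu(O)/\eps-2$ vertices. This follows by induction: use $\mu(O)>3\eps$ if there are no children, the second inequality of (3) if there is one, and the first if there are several. So the whole tree has at most $1/\eps$ vertices.

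\paragraph{B. Excision of a ball.} For a ball $B=B(y,r)$, $r>0$, let $a_B,b_B:\RR^n\to I$ be fixed smooth cutoffs rescaled to $B$. We take $a_B=1$ on $4B$ and $a_B=0$ outside $5B$, and $b_B=0$ on $2B$ and $b_B=1$ outside $3B$. Put
\[
\alpha_B=y+a_B(\id-y),\quad\beta_B=y+b_B(\id-y),\quad\gamma_B=y+a_Bb_B(\id-y).
\]
The derivatives of these maps are at most some $C_1\geq 1$ independent of $B$. Let $\Psi:\RR^n\to\RR^n$ be smooth, equal to the identity on $4B$, and with $|d\Psi|\leq C_1$. Let $\Psi^B$ be equal to $\beta_B$ on $4B$ and to $\Psi$ elsewhere. Then $|d\Psi^B|\leq C_1$, with the same constant. For bounded $|y|$ we claim that
\begin{equation}\label{eq:excision}
\Psi f\approx\Psi^Bf+\alpha_Bf-\gamma_Bf.
\end{equation}
Indeed, take the scale $\rho=\min\bigl(1,(|f-y|+r)/(4\sqrt p)\bigr)$. The four maps $\Psi,\Psi^B,\alpha_B,\gamma_B$ fix $y$, so the four spheres satisfy \eqref{eq:adapted} with bounded $A$. The image of a tile under $f$ either lies in $4B$ or misses $3B$. On $4B$ we have $(\Psi,\gamma_B)=(\alpha_B,\Psi^B)$, and outside $3B$ we have $(\Psi,\gamma_B)=(\Psi^B,\alpha_B)$. So Corollary \ref{cor:cut}(a) gives \eqref{eq:excision}.

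\paragraph{C. Decomposition along the tree.} By a {\em neck} we mean a null sphere of norm $\leq C_1$ which takes a single value outside a set of volume $\leq3\eps$. For the root $O$ we have $\alpha_{O^+}f=f$. If $O$ is a vertex with $r=0$, then $\alpha_{O^+}f$ is a neck by \eqref{eq:neck}. If $r>0$, we apply \eqref{eq:excision} to $\Psi=\alpha_{O^+}$ and $B=O^-$. We then apply it to $\Psi=\alpha_{O^-}$ and the balls $O_j^+$ in succession. This gives
\begin{align*}
\alpha_{O^+}f&\approx(\alpha_{O^+})^{O^-}f+\alpha_{O^-}f-\gamma_{O^-}f,\\
\alpha_{O^-}f&\approx\Psi_Of+\sum_j\bigl(\alpha_{O_j^+}f-\gamma_{O_j^+}f\bigr),
\end{align*}
where $\Psi_O$ equals $\beta_{O_j^+}$ on each $4O_j^+$ and $\alpha_{O^-}$ elsewhere. The spheres $(\alpha_{O^+})^{O^-}f$, $\gamma_{O^-}f$ and $\gamma_{O_j^+}f$ are necks by \eqref{eq:neck}. Descending the tree, we find that $f$ is equivalent, at bounded cost, to the sum of the spheres $\Psi_Of$ and of at most $3/\eps$ necks. By Corollary \ref{cor:cut}(c), each neck can be replaced by a sphere of norm $\leq C\eps^{1/p}$. The $\nu$th powers of these norms add up to at most $C\eps^{1/(2p)}$.

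It remains to apply Lemma \ref{lem:spread} to $g=\Psi_Of$, which lies in $5O^-$. Take $D=5r$, and let $\ell$ be the largest power of $2$ not exceeding $\delta r/(2\sqrt p)$. The map $\Psi_O$ is constant outside $5O^-$ and on each $2O_j^+$. So the set $E=E_O$ of the lemma lies in $f^{-1}(T)$, where $T=6O^-\setminus\bigcup_jO_j^+$. Hence
\[
\vol E_O\leq\mu(O)+\eps-\sum_j\mu(O_j),\qquad\text{and so}\qquad\sum_O(\vol E_O+\eps)\leq3.
\]
For any $z$, the set $T\cap\Psi_O^{-1}B(z,\ell)$ is covered by three sets:
\[
6O^-\setminus O^-,\qquad 3O_j^+\setminus O_j^+\ \text{ for at most one }j,\qquad T\cap O^-\cap B(z,\ell).
\]
Here we used (1), and the fact that $\Psi_O$ maps each $3O_j^+$ to itself and is the identity on the rest of $O^-$. The first two sets have mass $\leq3\eps$ by \eqref{eq:neck}. The third lies in the $\delta r$-ball around any of its points, and these points are not heavy by (2). So it too has mass $\leq3\eps$, and the hypothesis of Lemma \ref{lem:spread} holds. Summing its conclusion over $O$ proves Proposition \ref{prop:split}. \qed

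\subsection{Proof of Theorem \ref{thm:null}.}\label{subsec:iteration}

A {\em filling} of a sphere $f$ is a $C^1$ map $F:I^p\times I\to\RR^n$, of any rank, which equals $f(x)$ near the face $t=0$ and equals $b(f)$ near the other faces. Any two fillings of $f$ agree near $\partial I^{p+1}$.

\begin{lem}\label{lem:holes}
There is $A=A(n,p)$ with the following property. Every null sphere $f$ has a filling $F$ with $|dF|\leq A\|f\|$, for which there are finitely many disjoint closed cubes $D_i$ in the interior of $I^{p+1}$ such that:

(a) $F$ has rank $\leq p$ outside the $D_i$;

(b) $F\circ\iota_{D_i}$ is a filling of a null sphere $h_i$ with $\|h_i\|\leq\frac12|D_i|\,\|f\|$.
\end{lem}

\pf We may assume $b(f)=0$ and $\|f\|=1$. As $\nu<p+1$, we can fix $\eps=\eps(n,p)$ so that Proposition \ref{prop:split} gives $\sum(8\|h_i\|)^{p+1}\leq1/2$. Since $M$ is bounded, there is $r_0=r_0(n,p)>0$ with $M(2r_0)^{p+1}\leq1/2$. Let $r_i$ be the least power of $2$ which is $\geq\max(4\|h_i\|,r_0)$. Then $\sum r_i^{p+1}\leq1$, so dyadic cubes of sides $r_i$ can be packed into $I^{p+1}$. Let $D_i$ be the concentric cubes of half the size. They satisfy $|D_i|\geq2\|h_i\|$, and only finitely many configurations $(D_i)$ can occur.

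Fix smooth functions $\lambda_1,\lambda_2:I\to I$ which pass from $1$ to $0$ strictly inside $(1/4,1/2)$ and $(1/2,1)$ respectively. In the notation of \eqref{eq:tie},
\[
\lambda_2(t)\,\chi(x)\,b(h_i)+\lambda_1(t)\bigl(h_i(\iota_J^{-1}x)-b(h_i)\bigr)
\]
is a filling of $h_i^\circ$. On the box $J\times[1/4,1/2]$ it is a rescaled filling of $h_i$. Outside this box it is locally stationary or of rank $\leq1$. Juxtapose these fillings, and precede them by a based equivalence $f\approx\sum h_i$. We get a filling of $f$ with bounded derivative, which has rank $\leq p$ outside $M$ disjoint interior boxes $D_i'$ depending only on $M$.

By the disc theorem of differential topology, there is a diffeomorphism of $I^{p+1}$ which is the identity near the boundary and restricts to the coordinatewise increasing affine maps $D_i\to D_i'$. Fix one for each of the finitely many configurations, and precompose with it. \qed

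\vskip .2cm

We now iterate. Let $F_1$ be the filling of $f$ given by the lemma, and call the $D_i$ the cubes of generation $1$. Suppose that $F_k$ has rank $\leq p$ outside the cubes of generation $k$, and that for each such cube $D$ the map $F_k\circ\iota_D$ is a filling of a null sphere $h_D$ with
\[
\|h_D\|\leq2^{-k}|D|\,\|f\|.
\]
Replace each of these fillings by the one that the lemma provides for $h_D$. This does not change $F_k$ near $\partial D$. We obtain a filling $F_{k+1}$ of $f$ and cubes of generation $k+1$, with the same properties for $k+1$. On the cubes of generation $k$ we have
\[
|dF_{k+1}|\leq2^{-k}A\|f\|,\qquad|dF_k|\leq2^{1-k}A\|f\|,
\]
and elsewhere $F_{k+1}=F_k$. So the $F_k$ converge in $C^1$ to a filling $H$ of $f$ with $|dH|\leq A\|f\|$. If a point lies outside the cubes of some generation $k$, then $H=F_k$ near it, and $dH$ has rank $\leq p$ there. At all other points $dH=0$. \qed

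\subsection{Proof of Theorem \ref{thm:main}.}

We first give a relative form of Theorem \ref{thm:null}.

\begin{lem}\label{lem:relative}
Let $q\geq2$, and let $\sigma,\sigma'$ be $q$-branes of class $C^1$ which agree near $\partial I^q$ and have the same current. Then they are joined by a $C^1$ homotopy of rank $\leq q$ which is stationary near $\partial I^q$.
\end{lem}

\pf Choose an open collar of $\partial I^q$ on which the branes agree and have rank $\leq q-1$. Let $Q\subset I^q$ be a smaller concentric cube with boundary in the collar. Take a smooth function $c$ which vanishes near $\partial Q$, with $1-c$ supported in the collar and away from $\partial I^q$. The homotopy $(1-t+tc)\sigma$ has rank $\leq q$, and similarly for $\sigma'$. The maps $c\sigma$ and $c\sigma'$ agree outside $Q$. On $Q$ they are spheres based at $0$ with equal currents. Their difference is null, so it is equivalent to $0$ by Theorem \ref{thm:null}. By \S\ref{subsec:bouquets}B, they are joined by a based equivalence. (If $q\geq n$, the linear homotopy from $\sigma$ to $\sigma'$ already suffices.) \qed

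\vskip .2cm

The ``if'' part of Theorem \ref{thm:main} follows from Proposition \ref{prop:currents} and translation invariance. Conversely, let $\MM(\Sigma)=\MM(\Sigma')$. After a translation, $s_0\Sigma=s_0\Sigma'$. Then $t_0\Sigma=t_0\Sigma'$ as well, since the linear term of the Chen series is the displacement. We show by induction on $q\leq p$ that a thin homotopy of $\Sigma$ achieves $s_q\Sigma=s_q\Sigma'$ and $t_q\Sigma=t_q\Sigma'$. Thin homotopies do not change $\MM(\Sigma)$, and the case $q=p$ is the theorem.

Suppose that this has been done for $q-1$. Then $s_q\Sigma$ and $s_q\Sigma'$ agree near $\partial I^q$. By Proposition \ref{prop:currents} they have the same Chen series if $q=1$, and the same current if $q\geq2$. By Theorem \ref{thm:paths} or Lemma \ref{lem:relative}, they are joined by a homotopy $H^s$ of rank $\leq q$, stationary near $\partial I^q$. In the same way we get a homotopy $H^t$ for the targets. If $q=p$, we are done.

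Let $q<p$, and write $a'=(a_1,\dots,a_q)$. Reparametrizing $a_{q+1}$, which is a thin homotopy, we arrange that $\Sigma(a)=s_q\Sigma(a')$ for $a_{q+1}\leq1/3$ and $\Sigma(a)=t_q\Sigma(a')$ for $a_{q+1}\geq2/3$. Take a smooth $\lambda:I\to I$ equal to $1$ near $0$ and $1$ and to $0$ on $[1/4,3/4]$. For $\tau\in I$ put
\[
\Sigma_\tau(a)=\begin{cases}
H^s\bigl(a',\tau\lambda(a_{q+1})\bigr),&a_{q+1}\leq1/3,\\
\Sigma(a),&1/3\leq a_{q+1}\leq2/3,\\
H^t\bigl(a',\tau\lambda(a_{q+1})\bigr),&a_{q+1}\geq2/3.
\end{cases}
\]
This is a $C^1$ family of branes. It is stationary on the middle third and on the sources and targets of dimension $<q$, and it has rank $\leq q$ on the outer thirds. So it is a thin homotopy. The brane $\Sigma_1$ has the same $q$-dimensional source and target as $\Sigma'$, which completes the induction. \qed

\begin{ques}
Two refinements are not addressed here. First, for which $\alpha\in(0,1)$ does every smooth null sphere admit a thin contraction of class $C^{1,\alpha}$? Theorems \ref{thm:null} and \ref{thm:smooth} settle the endpoints $\alpha=0$ and $\alpha=1$. Second, can the signed count of germs of Chapter 2, taken modulo a suitable class of negligible sets, be made into a complete invariant of $\pi_p^{\rm geom}(\RR^n,0)$?
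\end{ques}

\end{document}
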